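\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\frac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Which metric graphs reflect slow Schr\"odinger solitons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the collision of a slow soliton of the focusing $L^2$--subcritical Schr\"odinger equation with the core of an arbitrary metric graph with half--lines. Suppose the graph has at least two half--lines and is not the line. Then, for every power and every mass, the soliton turns back at a logarithmic distance from the core and leaves to infinity with its initial speed, up to errors of higher order that are uniform for all positive times. If the graph has a single half--line, there is a sharp critical mass: heavier solitons are reflected in the same way, whereas lighter ones are pulled into the core. The proofs use neither integrability nor symmetries of the graph. They rest on an energy inequality with a sharp remainder at the vertex and on an almost monotone momentum.
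\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the long--time behaviour of solitons for the focusing Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+u''+|u|^{p-2}u=0\quad\text{on }\G,\qquad 2<p<6,
\end{equation}
with Kirchhoff conditions at the vertices. Here $\G$ is a connected metric graph with finitely many edges, at least one of which is a half--line. Vertices of degree $2$ play no role in \eqref{nls} and are suppressed, and we leave aside the graphs $\R$ and $\R^+$. We fix a half--line $\HH=[0,+\infty)$ of $\G$, call $\oo$ its vertex, and let $\G'$ be the graph obtained by deleting $(0,+\infty)$.

On the real line, the soliton of frequency $1$ is
\[
\phi(x)=Ae^{-|x|}\big(1+e^{-(p-2)|x|}\big)^{-\f2{p-2}},\qquad A:=(2p)^{\f1{p-2}},\qquad \mu:=\|\phi\|_{L^2(\R)}^2 .
\]
With position $a$, phase $\theta$ and velocity $c$ it reads
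\[
Q_{a,\theta,c}(x):=e^{i\left(\theta+\f c2(x-a)\right)}\phi(x-a).
\]
We measure the distance between $u\in H^1(\G)$ and a soliton $Q$ placed on $\HH$ by
\[
\|u-Q\|_*^2:=\|u-Q\|_{H^1(\HH)}^2+\|u\|_{H^1(\G')}^2 .
\]
Our question is what becomes of a soliton sent along $\HH$ towards $\oo$ with small speed, and how the answer depends on its mass and on the topology and the metric of $\G$.

\smallskip
Much more is known about stationary solutions of \eqref{nls} than about its dynamics. Adami, Serra and Tilli \cite{AST15,AST16} showed that the existence of ground states depends on both topology and metric. In particular, up to few exceptions it is ruled out by Assumption (H), which requires every point of $\G$ to lie on a trail containing two half--lines. Boni and Dovetta \cite{BD} extended this analysis to energies with additional nonlinear terms at the vertices.

On the dynamical side, fast solitons of the cubic equation split at a delta potential \cite{HMZ} and at the vertex of a star graph \cite{ACFN}. Solitons in a slowly varying potential \cite{BJ}, or slow solitons near a weak delta potential \cite{HZ}, follow Newton's law for long but finite times. A vertex, however, is not a small perturbation of the line. On the line, Moutinho \cite{Mou} proved that the slow collision of two solitons of equal mass is almost elastic for polynomial nonlinearities.

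The closest result to ours is due to Caliaro and Noja \cite{CN}. By concentration--compactness they proved that, under Assumption (H) and in several further examples, a slow soliton stays for all times on its half--line, away from the core and close to a soliton profile. This confinement is the meaning of reflection in \cite{CN}. It does not by itself exclude that the soliton stops, or loses most of its speed to radiation, and the rebound is examined there numerically on a star graph. To our knowledge, it has remained open whether on a general graph the soliton returns to infinity, at which speed it does so, and which graphs have this property.

\smallskip
We answer these questions. The behaviour is governed by the number
\begin{equation}\label{Lambda}
\Lambda=\Lambda(\G,\HH):=\min\big\{\|w\|_{H^1(\G')}^2\,:\,w\in H^1(\G'),\ w(\oo)=1\big\}>0,
\end{equation}
and we set
\[
r:=\f{\Lambda-1}{\Lambda+1},\qquad \beta:=\f{8rA^2}{\mu}.
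\]
Given $v\in(0,1)$ and $\gamma>0$, we call a solution $u$ of \eqref{nls} \emph{$(v,\gamma)$--incoming} if, for some $a_0,\theta_0\in\R$,
\begin{equation}\label{incoming}
a_0\geq3|\log v|,\qquad \|u(0)-Q_{a_0,\theta_0,-v}\|_*\leq v^2a_0^{-\gamma}.
\end{equation}
For small $v$ this covers, at every such distance $a_0$, a neighbourhood of the truncated soliton, whose truncation error is $O(e^{-a_0})$.

\begin{theorem}\label{thm:refl}
Let $\Lambda>1$. There exist $\gamma,\sigma,C,v_0>0$, depending only on $p$ and $\G$, with the following property. If $v\leq v_0$ and $u$ is $(v,\gamma)$--incoming, then there exist $t_*>0$ and functions $a\in C^1([0,+\infty))$ and $\theta$ such that, setting $V_*(t):=v\tanh(v(t-t_*))$,
\begin{equation}\label{main}
\|u(t)-Q_{a(t),\theta(t),V_*(t)}\|_*\leq C\big(v^{1+\sigma}+e^{-a(t)}\big),\qquad|\dot a(t)-V_*(t)|\leq Cv^{1+\sigma}
\end{equation}
for every $t\geq0$. Moreover,
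\begin{equation}\label{closest}
\Big|\min_{t\geq0}a(t)-\log\f{\sqrt\beta}{v}\Big|\leq Cv^\sigma .
\end{equation}
\end{theorem}

Thus the soliton turns around once and escapes to infinity with speed $v(1+O(v^\sigma))$. The remainder it leaves behind has squared $H^1$ norm $O(v^{2+2\sigma})$, which is negligible compared with the kinetic energy $\mu v^2/8$. The rest of the graph is hardly touched, since $\|u(t)\|_{H^1(\G')}=O(v)$ for all $t\geq0$. The next result shows that the condition on $\Lambda$ is sharp.

\begin{theorem}\label{thm:attr}
Let $\Lambda<1$. There exist $\gamma,\bar a,C,v_0>0$, depending only on $p$ and $\G$, with the following property. If $v\leq v_0$ and $u$ is $(v,\gamma)$--incoming, then there exist $t_1>0$, a decreasing function $a\in C^1([0,t_1])$ and a function $\theta$ such that
\[
\|u(t)-Q_{a(t),\theta(t),0}\|_*\leq C\big(v+e^{-a(t)}\big)\ \text{ on }[0,t_1],\qquad a(t_1)=\bar a,\qquad|u(t_1,\oo)|\geq\tfrac12\phi(\bar a).
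\]
\end{theorem}

In this case the soliton reaches a fixed distance from the vertex, however slow it is at first.

Other masses are handled by scaling. The soliton of frequency $\omega$ has mass $\mu\,\omega^{\f{6-p}{2(p-2)}}$, and the map $u\mapsto\omega^{-\f1{p-2}}u(t/\omega,x/\sqrt\omega)$ turns it into $\phi$ and turns $\G$ into $\sqrt\omega\,\G$. We say that $\G$ \emph{reflects} (respectively \emph{attracts}) the slow solitons of that mass along $\HH$ if the conclusion of Theorem \ref{thm:refl} (respectively Theorem \ref{thm:attr}) holds on $\sqrt\omega\,\G$. For most graphs the topology alone decides.

\begin{theorem}\label{thm:top}
If $\G$ has at least two half--lines, then it reflects slow solitons of every mass along each of its half--lines.
\end{theorem}

This includes all graphs satisfying Assumption (H). It also includes the line with a pendant, which has ground states at every mass \cite{AST15}. For the remaining graphs the metric enters, through a single threshold.

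\begin{theorem}\label{thm:metric}
If $\G$ has exactly one half--line, then there exists $\mu^*\in(0,+\infty)$ such that $\G$ attracts slow solitons of mass smaller than $\mu^*$ and reflects those of mass larger than $\mu^*$. The frequency $\omega^*$ corresponding to $\mu^*$ does not depend on $p$, and $\omega^*\geq|\G'|^{-2}$.
\end{theorem}

For instance, for the tadpole with a loop of length $L$ one finds $\omega^*=(\log3/L)^2$. We do not treat the single mass $\mu^*$, nor do we describe an attracted soliton after it has reached the core. The exponent $\sigma$ given by the proof is not optimal.

\smallskip
Let us comment on the proofs. The starting point is the idea behind the non--existence results of \cite{BD}. There one rescales the problem to a fixed mass and transplants functions from $\G$ to a model graph. This upgrades the statement that the energy exceeds that of the soliton to an inequality with a remainder, measured by the values of the function near the vertices. We apply this idea to the time--dependent problem, with the line as model. The transplant gives, up to higher order terms,
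\begin{equation}\label{idea}
\text{energy of }u\ \geq\ \text{energy of }\phi+\f\mu8c^2+r\phi(a)^2+C^{-1}d^2 ,
\end{equation}
where $a$ and $c$ are the position and the velocity of the soliton and $d$ is the size of the radiation (Proposition \ref{prop:rem}). Unlike in \cite{BD}, we need the remainder $r\phi(a)^2$ with its exact coefficient. We obtain it from the Dirichlet--to--Neumann number $\Lambda$, a tool used for stationary states in \cite{BMP}. We then show that the force on the soliton is the one generated by this same remainder, so that $\ddot a\approx\beta e^{-2a}$. Consequently the kinetic term and the remainder in \eqref{idea} use up almost all the available energy, and $d$ must stay small. This way of closing the estimates is in the spirit of \cite{BJ}.

This argument loses a power of the distance travelled, so it cannot be continued for all times. After the collision we use instead the momentum to the right of a moving point, as in Martel, Merle and Tsai \cite{MMT}. Their monotonicity formula needs a nonlinearity that is flat at the origin, which excludes the powers $p<6$. We avoid this restriction by maximizing a family of virial quantities over the speed of the moving point, so that the maximizer falls where there is very little mass (Lemma \ref{lem:mono}). Maxima of virial weights appear, in a different form, in Graf's work on $N$--body scattering \cite{Graf}.

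\smallskip
Section \ref{sec:prel} contains the preliminaries and the inequality with remainder. Section \ref{sec:in} derives the equations of motion and proves Theorem \ref{thm:attr}. Section \ref{sec:refl} proves Theorem \ref{thm:refl}, and Section \ref{sec:metr} proves Theorems \ref{thm:top}--\ref{thm:metric}. The monotonicity lemma is in Appendix \ref{app}.

\smallskip
\textbf{Notation.} Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $p$ and $\G$. We write $\phi_a:=\phi(\cdot-a)$ and $q:=\f12\min\{1,p-2\}$. An \emph{$\ell$--cutoff} is a function $\chi:\HH\to[0,1]$ equal to $1$ on $[\ell,+\infty)$. Functions on $\HH$ that vanish near $\oo$ are extended by zero to $\G$.

\section{Preliminaries}\label{sec:prel}

\subsection{The flow and the soliton}
For every datum in $H^1(\G)$, equation \eqref{nls} has a unique solution $u\in C(\R;H^1(\G))\cap C^1(\R;H^1(\G)^*)$, which conserves
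\[
M(u):=\|u\|_2^2\qquad\text{and}\qquad S(u):=\f12\|u\|_{H^1}^2-\f1p\|u\|_p^p
\]
(see \cite{CFN}). We use the same letters for functions on $\R$. Set
\[
\rho:=|u|^2,\qquad J:=2\im(\bar uu'),\qquad P_\chi(u):=\int_\HH\chi J\,dx,
\]
and let $P(g):=2\im\int_\R\bar gg'\,dx$ for $g\in H^1(\R)$.

Let $w(t,x)$ be a real weight on $\HH$ that vanishes near $\oo$, is $C^1$ in $t$ and smooth in $x$, and is such that $w$, $w_t$ and their $x$--derivatives are bounded. The local conservation laws, which hold for $H^1$ solutions by mollification in $x$, give
\begin{align}
\f d{dt}\int w\rho&=\int(w_t\rho+w_xJ),\label{law1}\\
\f d{dt}\int wJ&=\int\Big(w_tJ+4w_x|u'|^2-w_{xxx}\rho-\tfrac{2(p-2)}pw_x|u|^p\Big).\label{law2}
\end{align}

Both $\phi(x)$ and $|\phi'(x)|$ equal $Ae^{-|x|}(1+O(e^{-(p-2)|x|}))$. Moreover, for $a\geq0$,
\begin{equation}\label{phi}
\int_\R e^{-|x|}\phi_a^{p-1}\,dx=2\phi(a),\qquad\int_\R e^{-|x|}\phi_a^{p-2}\,dx\lesssim e^{-qa}.
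\end{equation}
The identity follows from $-\phi''+\phi=\phi^{p-1}$, and the bound from $\f12|x|+(p-2)|x-a|\geq qa$.

For $g\in H^1(\R)$ let $D(g):=\inf_{b,\theta}\|g-Q_{b,\theta,0}\|_{H^1(\R)}$. By the stability theory of the soliton \cite{Wei,GSS}, if $M(g)=\mu$ and $D(g)$ is small, then $S(g)-S(\phi)\geq C^{-1}D(g)^2$. We apply this to $(\mu/M(g))^{1/2}g$ and use $\|S'(g)\|_{H^{-1}}\lesssim D(g)$ and Young's inequality. This shows that, whenever $D(g)$ is small,
\begin{equation}\label{wein}
S(g)-S(\phi)\geq C^{-1}D(g)^2-C(M(g)-\mu)^2 .
\end{equation}

For a small $\eps_0>0$, define the open set
\[
\T:=\{u\in H^1(\G)\,:\,\|u-Q_{b,\theta,0}\|_*<\eps_0\text{ for some }b>1/\eps_0,\ \theta\in\R\}.
\]
Fix an even $\psi\in C_c^\infty(-1,1)$, non--increasing on $(0,1)$, with $\int\psi\phi=1$. Then $\int\psi''\phi^2=-\int\psi'(\phi^2)'<0$. By the implicit function theorem, for $u\in\T$ the equation
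\[
\int\psi'(x-a)|u|^2\,dx=0
\]
has a unique solution $a=a(u)$ close to $b$. It does not depend on the choice of $b$. We let $\theta=\theta(u)$ be the argument of $\int\psi(x-a)u\,dx$.

When $u=Q_{b,\theta',c}$ near $b$ and $|c|\leq1$, these definitions return $b$ and $\theta'$. Hence, whenever $b$ is close to $a$ and the right--hand side is small,
\begin{equation}\label{param}
|a-b|+|e^{i\theta}-e^{i\theta'}|\lesssim\|u-Q_{b,\theta',c}\|_{H^1(b-2,b+2)}.
\end{equation}
Along a solution that lies in $\T$, the function $a(t)$ is $C^1$, and by \eqref{law1}
\begin{equation}\label{adot}
\dot a=\f{\int\psi''(x-a)J\,dx}{\int\psi''(x-a)\rho\,dx}.
\end{equation}

\subsection{An energy inequality with remainder}
Let $\zeta$ be the minimizer in \eqref{Lambda}. It is positive, and
\begin{equation}\label{zeta}
\langle w,\zeta\rangle_{H^1(\G')}=\Lambda w(\oo)\qquad\text{for all }w\in H^1(\G').
\end{equation}
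Given $u\in\T$ with parameters $a,\theta$, set
\[
z:=e^{i\theta}\phi(a),\qquad y:=u(\oo)-z,\qquad\eta:=u-u(\oo)\zeta\ \text{ on }\G'.
\]
We transplant $u$ to the line by
\[
g(x):=\begin{cases}u(x)-ye^{-x}&x\geq0,\\ ze^x&x<0.\end{cases}
\]
For $|c|\leq\eps_0$, the size of the radiation is the number $d_c=d_c(u)\geq0$ defined by
\[
d_c^2:=\|g-Q_{a,\theta,c}\|_{H^1(\R)}^2+|y+rz|^2+\|\eta\|_{H^1(\G')}^2 .
\]
By construction and \eqref{param}, we have $d_c\lesssim\eps_0$, $|d_c-d_{c'}|\lesssim|c-c'|$, and
\begin{equation}\label{shape}
\|u-Q_{a,\theta,c}+rze^{-x}\|_{H^1(\HH)}\lesssim d_c,\qquad\|u-Q_{a,\theta,c}\|_*\lesssim d_c+e^{-a}.
\end{equation}
Since $J=c\rho$ for $Q_{a,\theta,c}$, \eqref{adot} and \eqref{shape} give, along solutions,
\begin{equation}\label{speed}
|\dot a-c|\lesssim d_c+e^{-2a}.
\end{equation}

\begin{proposition}\label{prop:rem}
Let $\eps_0$ be small enough. Let $u\in\T$, $m:=M(u)-\mu$, $|c|\leq\eps_0$, $0\leq\ell\leq a$, and let $\chi$ be an $\ell$--cutoff. Then
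\begin{multline}\label{rem}
S(u)-S(\phi)-\f c4P_\chi(u)+\f\mu8c^2\geq r\phi(a)^2+C^{-1}d_c^2\\
-C\Big(e^{-(2+q)a}+|c|a^2e^{-2(a-\ell)}+m^2+c^2|m|\Big).
\end{multline}
\end{proposition}

\begin{proof}
Write $Q=Q_{a,\theta,c}$, $d=d_c$ and $\tau:=d+e^{-a}$, so that $|y|\lesssim\tau$. Let $f:=g+ye^{-|x|}$. This function equals $u$ on $\HH$ and $u(\oo)e^x$ for $x<0$.

\emph{Step 1: the quadratic terms.} By \eqref{zeta}, $\|u\|_{H^1(\G')}^2=\Lambda|u(\oo)|^2+\|\eta\|_{H^1}^2$, whereas $\|f\|_{H^1(-\infty,0)}^2=|u(\oo)|^2$. Moreover $\langle g,e^{-|x|}\rangle_{H^1(\R)}=2g(0)=2z$ and $\|e^{-|x|}\|_{H^1(\R)}^2=2$. Hence
\begin{equation}\label{quad}
\f12\|u\|_{H^1(\G)}^2=\f12\|g\|_{H^1(\R)}^2+2\re(\bar yz)+|y|^2+\f{\Lambda-1}2|z+y|^2+\f12\|\eta\|_{H^1}^2 .
\end{equation}
Completing the square,
\begin{equation}\label{square}
|y|^2+\f{\Lambda-1}2|z+y|^2=r|z|^2+\f{\Lambda+1}2|y+rz|^2 .
\end{equation}

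\emph{Step 2: the nonlinear term.} We have $\int_\G|u|^p=\int_\R|f|^p+O(\tau^p)$. By Taylor's formula, the bound $|g|\leq\phi_a+Cd$ and \eqref{phi},
\[
\f1p\int_\R|f|^p=\f1p\int_\R|g|^p+\re\Big(\bar y\int_\R e^{-|x|}|g|^{p-2}g\Big)+O\big((e^{-qa}+\tau^{p-2})\tau^2\big).
\]
In the middle integral, replacing $g$ by $Q$ costs $O((e^{-qa}+d^{p-2})d)$. Replacing then $Q$ by $e^{i\theta}\phi_a$ costs at most
\[
|c|\int_\R e^{-|x|}|x-a|\phi_a^{p-1}\,dx\leq|c|e^{-a}\int_\R|s|e^{|s|}\phi(s)^{p-1}\,ds\lesssim|c|e^{-a}.
\]
After these replacements the integral equals $2z$, by \eqref{phi}. This cancels the term $2\re(\bar yz)$ in \eqref{quad}, and with \eqref{square} we get
\begin{equation}\label{transplant}
S(u)=S(g)+r\phi(a)^2+\f{\Lambda+1}2|y+rz|^2+\f12\|\eta\|_{H^1}^2+O\big((e^{-qa}+\tau^{p-2}+|c|)\tau^2\big).
\end{equation}

\emph{Step 3: the problem on the line.} We have $u-g=ye^{-x}$ on $\HH$, together with
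\[
\int_0^\infty e^{-x}(|g|+|g'|)\lesssim d+ae^{-a},\qquad\|g\|_{H^1(-\infty,\ell)}\lesssim d+e^{-(a-\ell)},\qquad\|u\|_{H^1(\G')}\lesssim\tau .
\]
Therefore
\begin{equation}\label{MP}
|M(g)-M(u)|\lesssim d^2+a^2e^{-2a},\qquad|P(g)-P_\chi(u)|\lesssim d^2+a^2e^{-2(a-\ell)}.
\end{equation}
Let $d':=\min_{b,\theta'}\|g-Q_{b,\theta',c}\|_{H^1(\R)}\leq d$, which is comparable to $D(e^{-icx/2}g)$. The optimal $b$ is close to $a$, and $\|u-g\|_{H^1(b-2,b+2)}\lesssim\tau e^{-a}$. So \eqref{param} gives $\|g-Q\|_{H^1(\R)}\lesssim d'+\tau e^{-a}$. By \eqref{wein},
\begin{align*}
S(g)-\f c4P(g)+\f{c^2}8M(g)&=S(e^{-icx/2}g)\\
&\geq S(\phi)+C^{-1}\|g-Q\|_{H^1}^2-C\tau^2e^{-2a}-C(M(g)-\mu)^2 .
\end{align*}
Combine this with \eqref{transplant} and \eqref{MP}. The error terms containing $d$ are bounded by $C(e^{-qa}+d^{p-2}+d^2+|c|)d^2$, and are absorbed if $\eps_0$ is small. The others are bounded by the last term in \eqref{rem}.
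\end{proof}

From now on $\eps_0$ is fixed and small.

\section{Incoming solitons: proof of Theorem \ref{thm:attr}}\label{sec:in}

In this section $\Lambda\neq1$, $v$ is small, and $u$ is a solution with
\begin{equation}\label{data}
\|u(0)-Q_{a_0,\theta_0,-v}\|_*\leq\alpha,\qquad e^{-a_0}\leq\alpha\leq v^2 .
\end{equation}
The function $Q=Q_{a_0,\theta_0,-v}$ satisfies $\|-Q''+Q-|Q|^{p-2}Q\|_{L^2(\R)}\lesssim v$ and $S(Q)=S(\phi)+\mu v^2/8$. Expanding around $Q$ and using the conservation laws, we find that at all times
\begin{equation}\label{levels}
|M(u)-\mu|\lesssim\alpha,\qquad S(u)-S(\phi)=\f\mu8v^2+O(v\alpha).
\end{equation}
Let $I\subset[0,+\infty)$ be the maximal interval containing $0$ on which $u(t)\in\T$. By \eqref{param}, $a(0)=a_0+O(\alpha)$. On $I$ we set
\[
k(t):=v+e^{-a(t)},
\]
which is much smaller than $\eps_0$.

\begin{lemma}\label{lem:apriori}
On $I$ one has $d_0+\|u-e^{i\theta}\phi_a\|_*+|\dot a|\lesssim k$. If $\Lambda>1$, then $e^{-a}\lesssim v$ and $I=[0,+\infty)$.
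\end{lemma}

\begin{proof}
By \eqref{rem} with $c=0$ and \eqref{levels},
\[
r\phi(a)^2+C^{-1}d_0^2\leq C\big(v^2+e^{-(2+q)a}\big).
\]
Together with \eqref{shape} and \eqref{speed}, this gives the first claim. If $r>0$, it also gives $e^{-a}\lesssim v$. Then $u(t)$ stays at a positive distance from the boundary of $\T$, so $I=[0,+\infty)$.
\end{proof}

The next proposition contains the equations of motion. The function $V$ is a corrected velocity, and $Y$ controls all the errors. We set $\delta:=q/2$.

\begin{proposition}\label{prop:newton}
There exist $V,Y\in C^1(I)$, with $Y>0$, such that on $I$
\begin{gather}
|\dot V-\beta e^{-2a}|+|V^2+\beta e^{-2a}-v^2|\lesssim Y,\qquad|\dot a-V|+d_V\lesssim\sqrt Y,\label{E1}\\
|\dot Y|\leq C_0\,k\Big(\f Ya+k^2e^{-\delta a}\Big),\label{E2}
\end{gather}
where $C_0$ depends only on $p$ and $\G$. Moreover, $Y(0)\lesssim v\alpha+v^2e^{-\delta a(0)}$ and $V(0)=-v(1+o(1))$ as $v\to0$.
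\end{proposition}

\begin{proof}
Fix a smooth non--decreasing $\chi_0$, equal to $0$ on $(-\infty,\f12]$ and to $1$ on $[1,+\infty)$. Set
\[
\ell:=\f{qa}{20},\qquad\chi(t,x):=\chi_0(x/\ell),\qquad c:=\f{P_\chi(u)}\mu,\qquad d:=d_c,\qquad\RR:=k^2e^{-\delta a}.
\]
By Lemma \ref{lem:apriori}, $|c|+d\lesssim k$. By \eqref{shape},
\begin{equation}\label{near}
\|u\|_{H^1(\G'\cup[0,\ell])}\lesssim d+e^{-(a-\ell)}\lesssim ke^\ell .
\end{equation}
Since $e^{-a}\leq k\leq1$, we have $e^{-a}k^{1+q}\leq k^2e^{-qa}$. As $2+q\leq p<6$, this yields
\begin{equation}\label{class}
a^2e^{6\ell}e^{-a}k^{1+q}\lesssim\RR,\qquad e^{-p(a-\ell)}\lesssim\RR .
\end{equation}
These two bounds are used for all the error terms $O(\RR)$ below.

\emph{Step 1: the force.} Let $\Psi:=e^x-re^{-x}$ on $\HH$ and $\Psi:=(1-r)\zeta$ on $\G'$. Since $1+r=\Lambda(1-r)$, \eqref{zeta} shows that $-\Psi''+\Psi=0$ on $\G$, with Kirchhoff conditions at all the vertices. Define
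\[
Z:=Ae^{-a}\int\psi(x-a)u\,dx .
\]
We have $u=e^{i\theta}\phi_a+O(k)$ in $H^1(\HH)$ and $\dot a=O(k)$. Hence \eqref{nls} and $\phi''+\phi^{p-1}=\phi$ give
\begin{equation}\label{Z}
Z=Ae^{-a}e^{i\theta}(1+O(k)),\qquad\dot Z=iZ+O(ke^{-a}).
\end{equation}
By \eqref{shape} and the asymptotics of $\phi$,
\begin{equation}\label{tail}
\|u-Z\Psi\|_{H^1(0,\ell)}^2\lesssim d^2+e^{-2(a-\ell)}\big(k^2a^2+e^{-2(p-2)(a-\ell)}\big)\lesssim d^2+\RR .
\end{equation}
Let $\B(f):=\int(4\chi'|f'|^2-\chi'''|f|^2)$. The functions $\chi'$, $\chi'''$ and $\chi_t$ are supported in $[0,\ell]$ and are $O(1/a)$, $O(1/a)$ and $O(k/a)$ respectively. So \eqref{law2} and \eqref{near} give
\[
\f d{dt}P_\chi(u)=\B(u)+O(d^2/a+\RR).
\]
Integrating by parts,
\[
\B(\Psi)=2\int\chi'(\Psi'^2-\Psi^2)=8r
\]
and
\[
\B(u)=\B(u-Z\Psi)+2\re\Big(\bar Z\int Fu\Big)-8r|Z|^2,\qquad F:=-4(\chi'\Psi')'-\chi'''\Psi .
\]
In view of \eqref{Z} and \eqref{tail}, we obtain
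\begin{equation}\label{force1}
\f d{dt}P_\chi(u)=2\re\Big(\bar Z\int Fu\Big)-8rA^2e^{-2a}+O(d^2/a+\RR).
\end{equation}

\emph{Step 2: the term linear in $u$.} Let $\Gamma:=2\chi\Psi'+\chi'\Psi-2\Psi$. This function equals $-2\Psi$ on $\G'$ and near $\oo$, and equals $4re^{-x}$ on $[\ell,+\infty)$. Thus $\Gamma\in H^1(\G)$ satisfies the Kirchhoff conditions, and a direct computation gives $-\Gamma''+\Gamma=F$. Testing \eqref{nls} with $\Gamma$,
\begin{equation}\label{test}
\f d{dt}\int_\G\Gamma u=i\int_\G\Gamma u-i\int Fu+i\int_\G\Gamma|u|^{p-2}u+\int\Gamma_tu .
\end{equation}
We have $\|\Gamma\|_2\lesssim e^\ell$, while $\Gamma_t$ is supported in $[0,\ell]$ with $\|\Gamma_t\|_2\lesssim ke^\ell$. By \eqref{near} and $\int_\ell^\infty e^{-x}|u|\lesssim ae^{-a}+k$,
\begin{equation}\label{Gu}
\Big|\int_\G\Gamma u\Big|\lesssim ke^{2\ell},\qquad\Big|\int\Gamma_tu\Big|\lesssim k^2e^{2\ell}.
\end{equation}
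In the nonlinear term, $\G'\cup[0,\ell]$ contributes $O(k^{p-1}e^{p\ell})$. On $[\ell,+\infty)$ we use
\[
\big||u|^{p-2}u-e^{i\theta}\phi_a^{p-1}\big|\lesssim k\phi_a^{p-2}+k^{p-1},
\]
together with \eqref{phi} and $\int_{-\infty}^\ell e^{-|x|}\phi_a^{p-1}\lesssim e^{-(p-1)(a-\ell)}$. This gives
\[
\int_\G\Gamma|u|^{p-2}u=8re^{i\theta}\phi(a)+O(k^{1+q}e^{6\ell}).
\]
Multiply \eqref{test} by $\bar Z$. By \eqref{Z}, the first term on the right cancels against the derivative of $\bar Z$, up to $O(k^2e^{-a}e^{2\ell})$. We are left with
\begin{equation}\label{force2}
\f d{dt}\im\Big(\bar Z\int_\G\Gamma u\Big)=-\re\Big(\bar Z\int Fu\Big)+8rA^2e^{-2a}+O(\RR).
\end{equation}
Now define $\mu V:=P_\chi(u)+2\im(\bar Z\int_\G\Gamma u)$. By \eqref{force1}, \eqref{force2} and \eqref{Gu},
\begin{equation}\label{V}
\dot V=\beta e^{-2a}+O(d^2/a+\RR),\qquad|V-c|\lesssim ke^{-\delta a}.
\end{equation}

\emph{Step 3: the potential energy.} The error $d$ in \eqref{speed} is too large for our purpose, so we correct the position as well. Fix a smooth even $\chi_1$, equal to $1$ on $[-\f14,\f14]$ and supported in $(-\f12,\f12)$. Set
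\[
w:=(x-a)\chi_1\Big(\f{x-a}a\Big),\qquad\xi:=\f1\mu\int w\rho,\qquad W:=e^{-2a}(1-2\xi).
\]
As $\int w\phi_a^2=0$, Lemma \ref{lem:apriori} gives $|\xi|\lesssim ak$.

For $|x-a|\leq a/4$ we have $w_x=\chi=1$ and $w_t=-\dot a$, and everywhere $|w_x|\lesssim1$ and $|w_t|\lesssim k$. Outside that interval, the integral of $\rho$ is $O(k^2+e^{-a/2})$. The integral of $|J|$ there is $O(k^2+ke^{-a/4})$, because $J$ vanishes for $e^{i\theta}\phi_a$. So \eqref{law1} and \eqref{levels} give
\[
\dot\xi=-\dot a+c+O(k^2+ke^{-a/4}).
\]
Since $\delta\leq\f14$, it follows from this and \eqref{V} that
\begin{equation}\label{W}
W=e^{-2a}+O(\RR),\qquad\dot W=-2e^{-2a}V+O(k\RR).
\end{equation}

\emph{Step 4: conclusion.} Let $N:=v^2-V^2-\beta W$. By \eqref{V} and \eqref{W}, the leading terms in $\dot N$ cancel, and
\[
|\dot N|\lesssim k(d^2/a+\RR).
\]
Next we apply \eqref{rem} with $c=P_\chi(u)/\mu$. By \eqref{levels}, its left--hand side equals $\f\mu8(v^2-c^2)+O(v\alpha)$. Its error terms are $O(v\alpha+\RR)$, by \eqref{class} and $k^2\alpha\lesssim v\alpha+e^{-4a}$. Moreover $r\phi(a)^2=\f\mu8\beta W+O(\RR)$ and $c^2=V^2+O(\RR)$. Hence
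\[
C^{-1}d^2\leq N+C(v\alpha+\RR).
\]
Set $Y:=N+C_1(v\alpha+\RR)$, with $C_1$ so large that
\[
d^2+|N|+v\alpha+\RR\lesssim Y .
\]
Then \eqref{E1} follows from \eqref{V}, \eqref{W} and \eqref{speed}. Since $|\dot\RR|\lesssim k\RR$, we also get \eqref{E2}.

Finally, \eqref{data} gives $c(0)=-v+O(\alpha)$, $W(0)=O(v\alpha)$ and $k(0)\leq2v$. With \eqref{V}, this proves the claims on $V(0)$ and $Y(0)$.
\end{proof}

We now fix
\[
\kappa:=\tfrac14\min\{1,|\beta|^{1/2}\},\qquad\gamma:=C_0/\kappa .
\]
If $v$ is small, a $(v,\gamma)$--incoming solution satisfies \eqref{data} with $\alpha=v^2a_0^{-\gamma}$, because $e^{-a_0}\leq v^2e^{-a_0/3}$.

\begin{lemma}\label{lem:approach}
Let $\bar a:=2|\log v|$ if $\Lambda>1$, and let $\bar a$ be a large enough constant if $\Lambda<1$. If $v$ is small and $u$ is $(v,\gamma)$--incoming, then there exists $t_1\in I$ such that $a(t_1)=\bar a$ and, on $[0,t_1]$,
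\begin{equation}\label{approach}
\dot a<-\kappa k,\qquad V<0,\qquad Y\lesssim v^3+k^2e^{-\delta a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $[0,t_1)\subset I$ be the maximal interval on which $a>\bar a$ and $\dot a<-\kappa k$. It is non--empty by Proposition \ref{prop:newton}, and bounded because $\dot a<-\kappa v$ there. By Lemma \ref{lem:apriori}, on this interval $u$ stays at a positive distance from the boundary of $\T$. So $t_1\in I$.

On $[0,t_1]$, \eqref{E2} and the choice of $\gamma$ give
\[
\f d{dt}(a^\gamma Y)\leq\gamma a^\gamma k^2e^{-\delta a}|\dot a|.
\]
The function $k$ is increasing in time, and $\int_a^\infty s^\gamma e^{-\delta s}\,ds\lesssim a^\gamma e^{-\delta a}$. Therefore
\[
a^\gamma Y\lesssim a(0)^\gamma\big(v\alpha+v^2e^{-\delta a(0)}\big)+k^2a^\gamma e^{-\delta a}\lesssim v^3+k^2a^\gamma e^{-\delta a}.
\]
This is the bound on $Y$ in \eqref{approach}.

In particular, $Y/k^2$ is as small as we wish if $\bar a$ is large and $v$ is small. On the other hand, for either sign of $\beta$ we have $v^2-\beta e^{-2a}\geq7\kappa^2k^2$ when $a\geq\bar a$. By \eqref{E1}, $V$ never vanishes, so it stays negative, and $\dot a\leq-2\kappa k$ on $[0,t_1]$. The maximality of $t_1$ then forces $a(t_1)=\bar a$.
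\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
By Lemmas \ref{lem:apriori} and \ref{lem:approach}, only the lower bound at $\oo$ remains to be shown. At time $t_1$, the definition of $d_V$, \eqref{E1} and \eqref{approach} give
\[
|u(\oo)-(1-r)z|\leq d_V\lesssim v^{3/2}+(v+e^{-\bar a})e^{-\delta\bar a/2}.
\]
This is at most $\f12\phi(\bar a)$ if we take first $\bar a$ large and then $v$ small. Since $|z|=\phi(\bar a)$ and $1-r>1$, the claim follows.
\end{proof}

\section{Reflection: proof of Theorem \ref{thm:refl}}\label{sec:refl}

Let $\Lambda>1$, let $v$ be small, and let $u$ be $(v,\gamma)$--incoming. Write $\lambda:=|\log v|$. By Lemma \ref{lem:apriori}, for all $t\geq0$ we have $u(t)\in\T$, $a\geq\lambda-C$ and $k\lesssim v$. We treat separately the collision and the escape. Set $\delta_1:=\delta/3$.

\begin{proposition}\label{prop:collision}
There exists $t_*>0$ such that, with $V_*(t)=v\tanh(v(t-t_*))$ and $t_2:=t_*+24\lambda/v$,
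\begin{equation}\label{collision}
|\dot a-V_*|+d_{V_*}\lesssim v^{1+\delta_1}\qquad\text{on }[0,t_2].
\end{equation}
Moreover, $\min_{[0,t_2]}a=\log(\sqrt\beta/v)+O(v^{\delta/4})$ and $a(t_2)=25\lambda+O(1)$.
\end{proposition}

\begin{proof}
Let $t_1$ be as in Lemma \ref{lem:approach}, so that $a(t_1)=2\lambda$. On $[0,t_1]$, \eqref{approach} and \eqref{E1} give
\begin{equation}\label{before}
Y\lesssim v^{2+\delta},\qquad V=-v+O(v^{1+\delta}).
\end{equation}
Let $I_1:=[t_1,t_1+31\lambda/v]$. On $I_1$, \eqref{E2} reads $\dot Y\lesssim vY/\lambda+v^{3+\delta}$. By Gronwall's lemma and \eqref{E1},
\begin{equation}\label{riccati}
Y\lesssim\lambda v^{2+\delta},\qquad\dot V=v^2-V^2+O(\lambda v^{2+\delta})\qquad\text{on }I_1 .
\end{equation}

As long as $V\leq-v/2$, we have $\dot a\leq-v/3$. Since $a$ remains positive, this lasts for a time at most $6\lambda/v$. Whenever $|V|\leq v/2$, we have $\dot V\geq v^2/2$. Hence $V$ vanishes at some time $t_*\leq t_1+7\lambda/v$, and it has the sign of $t-t_*$ on the whole of $I_1$. In particular $t_2\in I_1$.

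Since $\dot V_*=v^2-V_*^2$,
\[
\f d{dt}(V-V_*)=-(V+V_*)(V-V_*)+O(\lambda v^{2+\delta}),\qquad(V-V_*)(t_*)=0 .
\]
The coefficient $V+V_*$ has the sign of $t-t_*$, so this equation is contracting in both directions of time starting from $t_*$. Thus $|V-V_*|\lesssim\lambda^2v^{1+\delta}$ on $I_1$. With \eqref{E1} and \eqref{riccati}, this proves \eqref{collision} on $I_1$.

At $t=t_*$, \eqref{E1} gives $\beta e^{-2a}=v^2+O(\lambda v^{2+\delta})$. Integrating \eqref{collision},
\[
a(t)=\log\f{\sqrt\beta}v+\log\cosh(v(t-t_*))+O(v^{\delta/4})\qquad\text{on }I_1 .
\]
As $a$ is decreasing on $[0,t_1]$, the claims on $a$ follow. Taking $t=t_1$ we also find $v(t_*-t_1)=\lambda+O(1)$, so that $V_*=-v+O(v^3)$ on $[0,t_1]$. By \eqref{before} and \eqref{E1}, \eqref{collision} holds on $[0,t_1]$ too.
\end{proof}

\begin{proposition}\label{prop:escape}
For every $t\geq t_2$ one has $d_v^2\leq B_0:=v^{2+\delta_1/2}$.
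\end{proposition}

\begin{proof}
Translate time so that $t_2$ becomes $T:=a(t_2)/v$. Then $a(T)=vT\geq24\lambda$. By \eqref{collision}, $d_v\lesssim v^{1+\delta_1}$ at time $T$. By continuity, it is enough to show that, if $d_v^2\leq B_0$ on an interval $[T,T']$, then $d_v^2\leq B_0/2$ there.

On such an interval, \eqref{speed} gives $|a(t)-vt|\leq vt/8$. Setting $\ell:=3vt/4$, we have
\[
a-\ell\geq\max\{a/7,\,3\lambda\},\qquad\text{hence}\qquad a^2e^{-2(a-\ell)}\lesssim v^3 .
\]
By \eqref{shape},
\[
\|u(t)\|_{H^1(\G'\cup[0,\ell])}^2\leq B:=CB_0 .
\]
We can therefore apply Lemma \ref{lem:mono} with $\nu=v/4$, for which $\nu T\geq6\lambda$. It provides $\ell$--cutoffs $\chi^t$ such that
\[
P_{\chi^t}(u(t))\geq P_{\chi^T}(u(T))-CB_0\Big(v+v^{-1}\lambda^{-\f{p-2}8}\Big).
\]
At time $T$, \eqref{shape} gives $P_{\chi^T}(u(T))=\mu v+O(v^{1+\delta_1})$.

We now use \eqref{rem} with $c=v$ and $\chi=\chi^t$. By \eqref{levels} and the bounds above, its error terms are $O(v^3)$. Since $r>0$, we obtain
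\[
C^{-1}d_v^2\leq\f v4\big(\mu v-P_{\chi^t}(u(t))\big)+Cv^3\leq Cv^{2+\delta_1}+CB_0\Big(v^2+\lambda^{-\f{p-2}8}\Big).
\]
The right--hand side is $o(B_0)$ as $v\to0$, uniformly in $T'$. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Take $\sigma:=\delta_1/4$. On $[0,t_2]$, \eqref{main} follows from \eqref{collision} and \eqref{shape}. For $t\geq t_2$ we have $V_*=v+O(v^3)$, and \eqref{main} follows from Proposition \ref{prop:escape}, \eqref{shape} and \eqref{speed}. In particular $a$ is increasing after $t_2$, so Proposition \ref{prop:collision} gives \eqref{closest}.
\end{proof}

\section{Topology and metric: proof of Theorems \ref{thm:top}--\ref{thm:metric}}\label{sec:metr}

By Theorems \ref{thm:refl}--\ref{thm:attr}, we only have to compare with $1$ the number \eqref{Lambda} of the graph $\sqrt\omega\,\G$, that is
\begin{equation}\label{Lomega}
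\Lambda(\omega)=\f1{\sqrt\omega}\min\Big\{\int_{\G'}\big(|w'|^2+\omega|w|^2\big)\,dx\,:\,w\in H^1(\G'),\ w(\oo)=1\Big\}.
\end{equation}
Under our conventions, $\oo$ has degree at least $3$ in $\G$.

\begin{proof}[Proof of Theorem \ref{thm:top}]
The hypothesis is invariant under scaling, so we may take $\omega=1$. Since $\G$ has a second half--line, $\G'$ contains a path $\mathcal P$ from $\oo$ to infinity that is isometric to $\R^+$. On it,
\[
\|\zeta\|_{H^1(\mathcal P)}^2\geq-2\int_0^\infty\zeta\zeta'\,dx=1 .
\]
The path uses only one of the edges of $\G'$ issuing from $\oo$, and $\zeta$ is positive on the others. Hence $\Lambda>1$.
\end{proof}

When $\G$ has a single half--line, the uniqueness of the threshold comes from the next lemma.

\begin{lemma}\label{lem:cross}
Let $\G'$ be compact. Then $\Lambda(\omega)$ is of class $C^1$, and $\Lambda'(\omega)>0$ whenever $\Lambda(\omega)\leq1$.
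\end{lemma}

\begin{proof}
The function $\sqrt\omega\Lambda(\omega)$ is a minimum of affine functions of $\omega$, attained at a unique minimizer that depends continuously on $\omega$. It is therefore $C^1$, and its derivative is the squared $L^2$ norm of the minimizer. By scaling, it is enough to prove the second claim at $\omega=1$, where
\begin{equation}\label{dLambda}
\Lambda'(1)=\f12\int_{\G'}\big(\zeta^2-|\zeta'|^2\big)\,dx .
\end{equation}
The function $\zeta$ is strictly convex on each edge and satisfies the Kirchhoff conditions away from $\oo$. So it attains its maximum only at $\oo$. For $s\in(\min\zeta,1]$ let
\[
j(s):=\int_{\{\zeta<s\}}\zeta\,dx .
\]
Then $j$ is non--decreasing, and $j(1)=\Lambda$ by \eqref{zeta} with $w\equiv1$. For all but finitely many $s$, integrating $\zeta''=\zeta$ over $\{\zeta<s\}$ and differentiating the definition of $j$ give respectively
\[
j(s)=\sum_{\zeta(x)=s}|\zeta'(x)|,\qquad j'(s)=\sum_{\zeta(x)=s}\f s{|\zeta'(x)|}\geq\f s{j(s)} .
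\]
Hence $\Lambda^2-j(s)^2\geq1-s^2$. If $\Lambda\leq1$, this gives $j(s)\leq s$, so that $|\zeta'|\leq\zeta$ almost everywhere. The inequality is strict on a set of positive measure, because $j(s)\to0$ as $s\downarrow\min\zeta>0$. The claim now follows from \eqref{dLambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Testing \eqref{Lomega} with $w\equiv1$ gives $\Lambda(\omega)\leq\sqrt\omega\,|\G'|$. On the other hand, $\G'$ contains two segments of some length $l>0$ that issue from $\oo$ and have disjoint interiors. Minimizing on each of them separately gives $\Lambda(\omega)\geq2\tanh(\sqrt\omega\,l)$.

So $\Lambda(\omega)<1$ for $\omega<|\G'|^{-2}$, and $\Lambda(\omega)>1$ for large $\omega$. By Lemma \ref{lem:cross}, the value $1$ is attained at exactly one $\omega^*$. Since \eqref{Lomega} does not involve $p$ and the mass increases with the frequency, the theorem follows.
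\end{proof}

For the tadpole, $\Lambda(\omega)=2\tanh(\sqrt\omega L/2)$, which gives the value of $\omega^*$ stated in the introduction.

\appendix
\section{An almost monotone momentum}\label{app}

The following lemma says that, while a solution is small behind a receding point, the momentum ahead of that point can hardly decrease. The error does not grow with the length of the time interval.

\begin{lemma}\label{lem:mono}
Let $\nu,B\in(0,1]$ and $\nu T\geq64$. Let $u$ be a solution of \eqref{nls} such that
\[
\|u(t)\|_{H^1(\G'\cup[0,3\nu t])}^2\leq B\qquad\text{for all }t\in[T,T'].
\]
Then there exist $3\nu t$--cutoffs $\chi^t$ such that, for all $t\in[T,T']$,
\[
P_{\chi^t}(u(t))\geq P_{\chi^T}(u(T))-CB\Big(\nu+\nu^{-1}(\nu T)^{-\f{p-2}8}\Big),
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Fix a smooth convex function $h$ with $h(y)=0$ for $y\leq-1$ and $h(y)=y$ for $y\geq1$. For $s\in\Sigma:=[\f32\nu,\f52\nu]$, set
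\[
R:=\sqrt{\nu t}\geq8,\qquad y:=\f{x-st}R,\qquad w^s(t,x):=R\,h(y).
\]
The window $\Omega:=\{|y|\leq1\}$ is contained in $[\nu t,3\nu t]$, so $h'(y)$ is a $3\nu t$--cutoff. With $w_0:=w^{2\nu}(T,\cdot)$ and $M:=M(u)$, define
\[
\Phi(t,s):=\int(w^s-w_0)\rho\,dx+\int_T^t\!\int w_0'J\,dx\,dt'+tMs-\f{4B}\nu\,t(s-2\nu)^2 .
\]
The terms containing $w_0$ serve only to make the first integral finite. For each $t$, let $s(t)$ be a maximum point of $\Phi(t,\cdot)$ on $\Sigma$, and let $\chi^t:=h'(y)$ with $s=s(t)$.

\emph{Step 1: the window of the maximizer contains little mass.} We have
\[
\partial_s\Phi=t\Big(M-\int h'(y)\rho-\f{8B}\nu(s-2\nu)\Big),\qquad0\leq M-\int h'(y)\rho\leq B .
\]
Hence $s(t)\in[2\nu,2\nu+\nu/8]$. Let $\varsigma:=2R/t=2\nu/R\leq\nu/4$, so that $s(t)\pm\varsigma\in\Sigma$. At $s=s(t)$, maximality gives $\Phi(t,s+\varsigma)+\Phi(t,s-\varsigma)-2\Phi(t,s)\leq0$, that is
\[
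R\int\big(h(y+2)+h(y-2)-2h(y)\big)\rho\,dx\leq\f{8B}\nu\,t\varsigma^2=32B .
\]
By convexity, the bracket is non--negative everywhere. On $\Omega$ it is at least $1$, because $h(y)\leq(y+1)/2$ there. Therefore $\int_\Omega\rho\leq32B/R$. It follows that
\[
\|u\|_{L^\infty(\Omega)}^2\leq\f1{2R}\int_\Omega\rho+2\|u\|_{L^2(\Omega)}\|u'\|_{L^2(\Omega)}\lesssim BR^{-1/2},
\]
and so
\begin{equation}\label{small}
\int_\Omega|u|^p\,dx\lesssim BR^{-1-\f{p-2}4}.
\end{equation}

\emph{Step 2: time derivatives at fixed $s$.} The function $h-yh'$ is bounded and vanishes for $|y|\geq1$. By \eqref{law1},
\[
\partial_t\Phi=\int h'(y)J+s\Big(M-\int h'(y)\rho\Big)+\dot R\int(h-yh')\rho-\f{4B}\nu(s-2\nu)^2 .
\]
Since $\dot R=\nu/(2R)$, this gives
\begin{equation}\label{first}
\partial_t\Phi(t,s(t))=P_{\chi^t}(u(t))+O(\nu B).
\end{equation}
Next, with $b:=s+\dot Ry$, we have
\[
w^s_{xx}=\f{h''}R,\qquad w^s_{tx}=-\f{b\,h''}R,\qquad w^s_{tt}=\f{b^2h''}R+\ddot R(h-yh').
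\]
By \eqref{law1}--\eqref{law2} and the identity $4|u'|^2-2bJ+b^2\rho=|2u'-ibu|^2$,
\[
\partial_t^2\Phi=\int\f{h''}R|2u'-ibu|^2+\ddot R\int(h-yh')\rho-\f1{R^3}\int h''''\rho-\f{2(p-2)}{pR}\int h''|u|^p .
\]
The first term is non--negative, the other integrands are supported in $\Omega$, and $|\ddot R|\leq R^{-3}$. Using \eqref{small} and $p<6$,
\begin{equation}\label{second}
\partial_t^2\Phi(t,s(t))\geq-e(t),\qquad e(t):=CB(\nu t)^{-1-\f{p-2}8}.
\end{equation}

\emph{Step 3: convexity of the maximum.} Choose $E$ with $E''=e$, and let
\[
G(t):=E(t)+\max_{s\in\Sigma}\Phi(t,s).
\]
The function $G$ is continuous. At each $t_0$ it is touched from below by the $C^2$ function $E+\Phi(\cdot,s(t_0))$, whose second derivative at $t_0$ is non--negative by \eqref{second}. Hence, for any $\eps>0$ and any affine function $L$, the function $G+\eps t^2-L$ has no interior local maximum. This means that $G$ is convex.

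The slopes of the touching functions are subgradients of $G$, so they are non--decreasing in $t_0$. Thus
\[
\partial_t\Phi(t,s(t))\geq\partial_t\Phi(T,s(T))-\int_T^\infty e(t')\,dt'\geq\partial_t\Phi(T,s(T))-CB\nu^{-1}(\nu T)^{-\f{p-2}8},
\]
and \eqref{first} completes the proof.
\end{proof}

\end{document}
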